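\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}

\begin{document}

\title{Two-color liquid light in the full vector model of a four-level medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze light in a gas of four-level atoms when the probe and coupling beams
both propagate and the lossless atomic response is kept to all orders. The dark
state of electromagnetically induced transparency supports no liquid phase, at
any detunings. The lowest dressed state supports a self-bound two-color liquid.
We find its exact existence threshold and equation of state, and prove that it
forms stable droplets of arbitrarily large size, held together by surface tension.
\end{abstract}

\maketitle

%------------------- INTRODUCTION -----------------------------------------
A laser beam can behave as a drop of liquid if the medium focuses weak light and
defocuses strong light \cite{condensates}. For a cubic-quintic refractive index
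this analogy is well developed. It includes the Young-Laplace law \cite{novoa},
rigorous results on flat-top solitons \cite{lewin}, their acoustic modes
\cite{acoustic}, and two-component versions \cite{bimodal}. Such theories start
from a polynomial nonlinearity, and truncating a real response can mislead. In a
two-level vapor, the flat tops of the fifth-order expansion disappear when the
full saturable response is used \cite{dasilva}.

Atomic coherence offers a microscopic route to a liquid. Electromagnetically
induced transparency (EIT) in four-level atoms gives a giant Kerr effect
\cite{schmidt} and weak-light spatial solitons \cite{hong}. Michinel, Paz-Alonso
and P\'erez-Garc\'ia \cite{mpp} found numerically that the probe beam in this
medium forms liquid-like droplets, and related work followed in theory
\cite{alexandrescu} and experiment \cite{wu}. In Ref.~\cite{mpp} the coupling
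beam is held fixed, although the two intensities are comparable, and the vector
model with both beams propagating is left as an open problem. Two-frequency
solitons are known in Raman and three-level EIT media \cite{raman,thirring}, but
to our knowledge the existence of a liquid phase in the vector model has not
been decided.

In this paper we decide it in the lossless, adiabatic regime, without expanding
in either field. We obtain three results. (I) The back-action on the coupling
beam destroys the liquid in the EIT state, and no choice of detunings restores
it. (II) The same atoms, in their lowest dressed state, support a liquid made of
both beams, which exists in an exactly known window of two-photon detunings.
(III) This liquid forms stable droplets of every sufficiently large radius, with
a bound on their deformation that is uniform in size and in propagation
distance. All three results are proved analytically.

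%-------------------- PHYSICAL MODEL ---------------------------------------
The atoms have ground levels $|1\rangle,|2\rangle$ and excited levels
$|3\rangle,|4\rangle$, with equal dipole moments $\mu$ as in Ref.~\cite{mpp}. The
probe and coupling Rabi frequencies are $p=\mu E_p/2\hbar$ and $c=\mu E_c/2\hbar$.
The rotating-wave Hamiltonian, in frequency units, is $H=H_0+H_1$, where
\begin{align}
H_0&=a|3\rangle\langle3|+b|2\rangle\langle2|+d|4\rangle\langle4|,\nonumber\\
H_1&=-p|3\rangle\langle1|-c|3\rangle\langle2|-p|4\rangle\langle2|+\text{h.c.}
\end{align}
In the notation of Ref.~\cite{mpp}, $a=-\Delta_{13}$,
$b=\Delta_{23}-\Delta_{13}$ and $d=b-\Delta_{24}$. The values used there are
$(a,b,d)=(-1,0,3/2)\gamma$.

We neglect decay and assume that, across the whole beam, the atoms follow one
eigenvalue $-s$ of $H$, which corresponds to $|1\rangle$ outside the probe. With
$P=|p|^2$ and $C=|c|^2$, the light shift $s(P,C)$ is a root of $F=\det(H+s)$,
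\begin{multline}
F=[s(s+a)-P]\,[(s+b)(s+d)-P]\\-Cs(s+d).
\label{char}
\end{multline}
The matrix $H$ is tridiagonal in the order $1,3,2,4$, so its eigenvalues are
simple and analytic when $P,C>0$.

As in the Hamiltonian approach to resonant optics \cite{korsunsky}, the
Hellmann-Feynman theorem gives the susceptibilities $\chi_p=\kappa s_P$ and
$\chi_c=\kappa s_C$. Subscripts on $s$ and $F$ denote derivatives,
$\kappa=\eta\mu^2/\epsilon_0\hbar$, and $\eta$ is the atomic density. We take a
common wave number $k$ and measure frequencies in a unit $\omega_*$, transverse
lengths in $l_*=k^{-1}\sqrt{\omega_*/\kappa}$, and $z$ in $2kl_*^2$. The vector
model is then
\begin{subequations}
\label{vector}
\begin{align}
i\partial_zp+\nabla^2p+s_P\,p&=0,\\
i\partial_zc+\nabla^2c+s_C\,c&=0.
\end{align}
\end{subequations}
Its conserved quantities include both powers and
$\int(|\nabla p|^2+|\nabla c|^2-s)$. For a weak probe at $b=0$, the dark state has
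$s\simeq P^2/(dC)$, which reproduces the Kerr coefficient of Ref.~\cite{mpp}.

%-------------------- WHICH DRESSED STATE ----------------------------------
We first ask which dressed states can fill the interior of a large droplet. A
uniform state has propagation constants $\beta_p=s_P$ and $\beta_c=s_C$.
Linearizing Eqs.~(\ref{vector}), a perturbation of transverse wave number $Q$
grows as $e^{\Lambda z}$, where $\Lambda^2=Q^2(2m-Q^2)$ and $m$ is an eigenvalue of
$\mathrm{diag}(P,C)\,\mathrm{Hess}\,s$. The state is therefore modulationally
stable if and only if $\mathrm{Hess}\,s\le0$. Outside the droplet the atoms do not
interact with the coupling beam. Hence $s_C=0$ in the interior if that beam is a
plane wave at infinity, and $s_C\ge0$ if it is self-trapped.

\emph{(I) Let $a,b,d$ be arbitrary real numbers. If a uniform state with $P,C>0$
and $s_C\ge0$ is modulationally stable, then $s_C>0$ and $-s$ is the lowest
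eigenvalue of $H$.}

To prove this, note that Eq.~(\ref{char}) gives
\begin{equation}
s_C=s(s+d)/F_s .
\label{sC}
\end{equation}
Suppose that $s_C=0$, so that $s=0$ or $s=-d$. Then $d\neq0$, since otherwise
$F=P^2\neq0$. At this value of $P$ the root $s$ does not depend on $C$, so
$s_{CC}=0$. One bracket in Eq.~(\ref{char}) equals $-P$ and the other vanishes.
Thus $F_P=P$ and $s_P=-P/F_s$. Since $\partial_CF_s=-(2s+d)\ne0$, we get
$s_{PC}\neq0$. The Hessian is then indefinite and the state is unstable.

Hence $s_C>0$, and we may use $(s,P)$ as local coordinates:
\begin{equation}
C=XY,\quad X=s+a-\frac Ps,\quad Y=s+b-\frac{P}{s+d}.
\label{XY}
\end{equation}
Differentiating the identity $s(P,C(s,P))=s$ twice shows that stability requires
$C''\ge0$ along every straight line in the $(s,P)$ plane. The line of constant
$s$ gives $s(s+d)>0$. On any other line, parametrized by $s$, we have
$X''=2(1-X')/s$ and $Y''=2(1-Y')/(s+d)$. With $\xi=X/(s+d)$ and $\zeta=Y/s$,
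\begin{equation}
\tfrac12C''=(X'-\xi)(Y'-\zeta)+\xi+\zeta-\xi\zeta .
\end{equation}
Choosing the slope so that $X'=\xi$, we find
$\xi+\zeta\ge\xi\zeta=C/[s(s+d)]>0$. Therefore $\xi,\zeta>0$, and $s$, $s+d$, $X$
and $Y$ all have the same sign.

Eliminating levels 1 and 4 from $H+s$ leaves a $2\times2$ Schur complement with
diagonal entries $X,Y$ and zero determinant. So $H+s$ is semidefinite, and $-s$
is the lowest or the highest eigenvalue. The highest one is an even convex
function of real $c$ and has $s_C\le0$. This proves (I).

Thus a stable bulk liquid can neither sit in a plane-wave coupling beam nor use
the dark state, which is never the lowest. For $b=0$ and $d>0$, as in
Ref.~\cite{mpp}, stationary droplets of finite size are excluded too. At $P=0$
the eigenvalues are $0$, $d$ and $(a\pm\sqrt{a^2+4C})/2$, so the dark state is the
second from the bottom and has $F_s<0$. Since $\det H=P^2$, its eigenvalue is
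negative for all $P,C>0$. Equation~(\ref{sC}) then gives $s_C<0$: the probe expels
the coupling beam. A stationary solution with $\beta_c\ge0$ obeys
\begin{equation}
\nabla^2C=2|\nabla c|^2+2(\beta_c-s_C)C\ge0 .
\end{equation}
A bounded subharmonic function on the plane is constant. Hence any bounded
solution of this kind has $C\equiv0$ or $P\equiv0$.

%-------------------- THE LIQUID PHASE -------------------------------------
By (I), both beams must be self-trapped and $|1\rangle$ must be the lowest level
of $H_0$. From now on $-s$ is the lowest eigenvalue, and we take
\begin{equation}
0<a\le d,\qquad b\ge0,\qquad \delta=d-a .
\end{equation}
This range includes the ratio $d/|a|=3/2$ of Ref.~\cite{mpp}. On this branch $s>0$
and $s_C>0$ whenever $P,C>0$. We call such a uniform state a \emph{liquid} if its
pressure $\Pi=s-Ps_P-Cs_C$ vanishes, so that it can coexist with the unlit gas,
and if $s_P$ exceeds the linear value $1/a$, so that the probe is guided.

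The equation of state becomes rational in the variables $s$ and $t=P/s$.
Equation~(\ref{XY}) reads $C=s\,h(s,t)$, where
\begin{equation}
h=s+a+b-2t+\frac{b(a-t)}{s}+\frac{t(t+\delta)}{s+d}.
\label{h}
\end{equation}
Differentiation gives
\begin{gather}
1/s_C=h+sh_s-th_t,\nonumber\\
s_P=-s_Ch_t,\qquad \Pi=s_C\,s^2h_s .
\label{eos}
\end{gather}

\emph{(II) A liquid exists if and only if}
\begin{equation}
0<b<b_c=\frac{\big(\sqrt{d^2+4a^2}-d\big)^2}{4a}.
\label{bc}
\end{equation}
\emph{The liquids are the states $P=st$, $C=sh$ with $s>0$, $0<t<a$ and}
\begin{gather}
\frac{b(a-t)}{s^2}+\frac{t(t+\delta)}{(s+d)^2}=1,\label{zero}\\
(a-t)^2>s(s+\delta)+b(s+d).\label{guide}
\end{gather}
\emph{They form one family, $0<t<t_*$. For a liquid with propagation constants
$\beta_p,\beta_c$, the function}
\begin{equation}
W(P,C)=\beta_pP+\beta_cC-s(P,C)
\end{equation}
\emph{is positive except at $P=C=0$ and at that liquid, where its Hessian is
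positive definite. In particular, every liquid is modulationally stable.}

For the proof, put $\alpha=a-t$. A liquid has $s=Ps_P+Cs_C>P/a$, so $t<a$.
Conversely, $s>0$ and $0\le t<a$ give $X,Y>0$, so each such pair describes a
state on the lowest branch. Zero pressure means $h_s=0$, which is
Eq.~(\ref{zero}). It has no solution for $b=0$, because $t(t+\delta)<d^2$. For
$b>0$, $h$ is strictly convex in $s$, and Eq.~(\ref{zero}) locates its unique
minimum $\bar h(t)$. By Eq.~(\ref{eos}), the condition $s_P>1/a$ becomes $g>0$,
where
\begin{equation}
g(t)=-\alpha\bar h'-\bar h=\frac{\alpha^2-s(s+\delta)-b(s+d)}{s+d}.
\label{g}
\end{equation}
This is Eq.~(\ref{guide}).

The main step is to show that $g\ge0$ implies $h_{ss}h_{tt}>h_{st}^2$. We have
\begin{gather}
h_{tt}=\frac2{s+d},\qquad h_{st}=\frac b{s^2}-\frac{2t+\delta}{(s+d)^2},\nonumber\\
h_{ss}=\frac{2b\alpha}{s^3}+\frac{2t(t+\delta)}{(s+d)^3}.
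\end{gather}
Since $h_{st}$ is a difference of two nonnegative terms, it suffices to bound the
square of each. Equation~(\ref{zero}) gives $h_{ss}h_{tt}>4/(s+d)^2$. This bounds
the second term, because $2t+\delta<2d$. For the first term, use
$1-xy\le(1-x)+(1-y)$, valid for $x,y\le1$, in Eq.~(\ref{zero}):
\begin{equation}
\frac{b\alpha}{s^2}\le\frac{2s+2\alpha+\delta}{s+d}<\frac{4\alpha^2}{s(s+d)}.
\end{equation}
The last inequality holds because $g\ge0$ forces $s(s+\delta)<\alpha^2$ and
$s<\alpha$. Hence $(b/s^2)^2<4b\alpha/[s^3(s+d)]\le h_{ss}h_{tt}$, as required.

It follows that $\bar h''>0$ and $g'=-\alpha\bar h''<0$ wherever $g\ge0$. Also,
$g<0$ once $\alpha^2\le bd$. So $g$ is positive somewhere if and only if $g(0)>0$,
and it then changes sign exactly once, at some $t_*<a$. At $t=0$ we have
$s=\sqrt{ab}$, and $g(0)>0$ reduces to $s(s+d)<a^2$. This is Eq.~(\ref{bc}).

Now fix a liquid, denote its values by a subscript $L$, and let $\tau(t)$ be the
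tangent to $\bar h$ at $t_L$. For every state with $s>0$,
\begin{equation}
W=\beta_c\,s\,[h(s,t)-\tau(t)].
\label{Wh}
\end{equation}
On $[0,t_*]$ the function $\bar h$ is strictly convex, so $\bar h>\tau$ except at
$t_L$. For $t\ge a$ we have $h=C/s\ge0>\tau$, because $\tau$ decreases and
$\tau(a)=-g(t_L)<0$. On $[t_*,a)$ we have $(\bar h/\alpha)'=-g/\alpha^2\ge0$. There
$\bar h$ lies above the segment from $(t_*,\bar h(t_*))$ to $(a,0)$, whose ends both
lie above $\tau$. States with $s=0$ have $P=0$ and $W=\beta_cC$. Lastly, the
Hessian of $W$ at the liquid, in the coordinates $(s,t)$, is
$\beta_cs\,\mathrm{Hess}\,h>0$. This proves (II).

For $d=3a/2$, Eq.~(\ref{bc}) gives $b_c=a/4$. The scheme of Ref.~\cite{mpp}
therefore acquires a true liquid phase if the sign of $a$ is reversed and a
two-photon detuning $0<b<a/4$ is added. Minimizing $W$ is formally the mean-field
problem of a multilevel Dicke model, with $\beta_{p,c}$ as the mode frequencies.
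The coexistence found here is a counterpart of the first-order superradiant
transitions known in such models \cite{dicke}.

%-------------------- SURFACE TENSION --------------------------------------
Next we turn to the surface of the liquid. Write $u=(p,c)$ and $U=(|p|,|c|)$, and
let $K$ denote positive constants that depend only on the chosen liquid. We have
$s=P/a+O(|U|^4)$ for weak fields and $s=O(|U|)$ for strong ones. Together with
(II), this gives
\begin{equation}
K^{-1}\le\frac{W(U)}{\min(|U|^2,|U-U_L|^2)}\le K .
\label{wells}
\end{equation}
Following the gradient theory of phase transitions \cite{modica}, we define
\begin{equation}
\sigma=\inf\int2\sqrt W\,|dU|>0,
\label{sigma}
\end{equation}
with the infimum over paths from $0$ to $U_L$ in the quadrant. Result (III) will
identify $\sigma$ as the surface tension.

An explicit bound follows from the atomic state $\psi$ in the liquid. Let $n_j$ be
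its level populations, and split it into ground and excited parts
$\psi_g,\psi_e$ with populations $n_g,n_e$. Zero pressure gives
$\langle H_1\rangle=-2(Ps_P+Cs_C)=-2s_L$. Projecting $H\psi=-s_L\psi$ on $\psi_g$
and on $\psi_e$ then yields
\begin{equation}
bn_2=s_Ln_e,\qquad an_3+dn_4=s_Ln_g .
\label{pop}
\end{equation}
For $0\le\theta\le1$, the trial state $\psi_g+\theta\psi_e$ in the field
$\theta U_L$ gives
\begin{equation}
W(\theta U_L)\le\frac{s_Ln_e(1-\theta^2)^2}{n_g+\theta^2n_e}\le bf(1-\theta^2)^2 .
\label{ray}
\end{equation}
Here $f=n_2/n_g$, which equals $sX/(sX+tY)$ by the eigenvalue equation.
Integrating along this ray, we find for every liquid
\begin{equation}
\sigma\le\tfrac43\sqrt{bf\,(P_L+C_L)} .
\label{sigbound}
\end{equation}

This bound becomes exact near two-photon resonance. Let $b\to0$ with $a$, $d$ and
$t_L\in(0,a)$ fixed, and put $\alpha=a-t_L$ and $q=1-t_L(t_L+\delta)/d^2$.
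Equations~(\ref{zero}) and (\ref{g}) give $qs_L^2=b\alpha+O(b^{3/2})$ and
$g\to\alpha^2/d$, so the state is a liquid for small $b$. Moreover
$\beta_c\to d/(ad-t_L^2)$, $f/\beta_c\to\alpha$ and $|U_L|^2/s_L\to a-\alpha t_L/d$.

Fix $0<\theta<1$ and consider the point of the arc $|U|=\theta|U_L|$ where $W$ is
smallest. There $W\le b$ by Eq.~(\ref{ray}), so $s=\beta_pP+\beta_cC-W$ is of order
$\sqrt b$. As a polynomial in $t-t_L$, the function $h-\tau$ has constant term
$q(s-s_L)^2/s+O(b)$, linear coefficient $O(\sqrt b)$ and quadratic coefficient
$1/(s+d)$. Equation~(\ref{Wh}) then gives
\begin{equation}
\frac W{\beta_c}\ge q(s-s_L)^2+\frac{s\,(t-t_L)^2}{2(s+d)}-O(b^{3/2}).
\end{equation}
Thus $t\to t_L$, and $|U|^2=s(t+h)$ implies $s/s_L\to\theta^2$. Consequently
$W\ge bf(1-\theta^2)^2-o(b)$ on the arc. Every path crosses all these arcs, so
Fatou's lemma shows that Eq.~(\ref{sigbound}) is asymptotically an equality:
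\begin{equation}
\sigma=\frac43\left(\frac{ad-\alpha t_L}{ad-t_L^2}\right)^{1/2}
\frac{(b\alpha)^{3/4}}{q^{1/4}}\,[1+o(1)].
\label{sigasym}
\end{equation}

%-------------------- DROPLETS AND THEIR PROPAGATION -----------------------
We now return to any fixed liquid and construct its droplets. We use the
conserved quantities
\begin{align}
\mathcal E&=T+V=\int|\nabla u|^2+\int W,\nonumber\\
N&=\int(\beta_pP+\beta_cC)\equiv\pi R^2s_L .
\end{align}
Here $R$ is the radius of a uniform disc of liquid with the same $N$.

The lowest eigenvalue is degenerate only at $P=0$, $C=ab$, where the polarization
has a bounded jump. By a solution of Eqs.~(\ref{vector}) we therefore mean an
$H^1$ weak solution that conserves both powers and has
$\mathcal E(z)\le\mathcal E(0)$, with mixtures of the two atomic states allowed
at the crossing. Such solutions exist for all $z$ by the usual regularization
argument \cite{cazenave}: one smooths $s$ near the crossing, preserving both phase
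symmetries, and takes a weak limit. Only these conservation laws are used below.

\emph{(III) For all sufficiently large $R$ the following hold.}

\emph{(a) The minimum of $\mathcal E$ at fixed $N$ is attained and equals}
\begin{equation}
\mathcal E_R=2\pi\sigma R+O(\sqrt R).
\label{ER}
\end{equation}
\emph{Up to a translation and two constant phases, each minimizer is a radial
soliton with $p,c>0$. The set of minimizers is orbitally stable in $H^1$.}

\emph{(b) These solitons have propagation constants $(1-\nu)\beta_{p,c}$, where}
\begin{equation}
\nu s_L=\frac\sigma R\,\big[1+O(R^{-1/4})\big].
\label{YL}
\end{equation}

\emph{(c) If an input beam has $\mathcal E\le2\pi\sigma R(1+\varepsilon)$ with
$0\le\varepsilon\le1$, then at every $z$ there is a disc $B$ of radius $R$ such that}
\begin{equation}
\frac1{R^2}\int|U-U_L\mathbf 1_B|^2\le K\big(\varepsilon+R^{-1/2}\big)^{1/2}.
\label{shape}
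\end{equation}

We start by showing that any field with $\mathcal E\le4\pi\sigma R$ is close to a
region $D$ of uniform liquid, in the sense that
\begin{gather}
\int|U-U_L\mathbf 1_D|^2+\big||D|-\pi R^2\big|\le KR^{3/2},\nonumber\\
\sigma\,\mathrm{Per}\,D\le J+K\sqrt R .
\label{lemma}
\end{gather}
Here $|D|$ is the area, $\mathrm{Per}\,D$ is the perimeter, and
$J=\int2\sqrt W|\nabla U|\le2\sqrt{TV}\le\mathcal E$.

Let $G$ be the set where $|U-U_L|<|U|$. By Eq.~(\ref{wells}),
$\int|U-U_L\mathbf 1_G|^2\le KR$. The triangle inequality for the norm $\sqrt N$
then gives $||G|-\pi R^2|\le KR^{3/2}$. At each point of the plane, let $\phi$ be
the distance from $0$ to $U$ in the metric of Eq.~(\ref{sigma}), cut off at
$\sigma$. Then $|\nabla\phi|\le2\sqrt W|\nabla U|$, and Eq.~(\ref{wells}) gives
$|\phi-\sigma\mathbf 1_G|\le K|U-U_L\mathbf 1_G|^2$. For $D_l=\{\phi>l\}$, the coarea
and layer-cake formulas yield
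\begin{equation}
\int_0^\sigma\!\Big(\mathrm{Per}\,D_l+\frac{|D_l\triangle G|}{\sqrt R}\Big)dl
\le J+K\sqrt R,
\end{equation}
where $\triangle$ is the symmetric difference. A level at which the integrand is
at most its mean provides the set $D$ of Eq.~(\ref{lemma}).

The isoperimetric inequality now gives
\begin{equation}
\mathcal E\ge J\ge2\pi\sigma R-K\sqrt R .
\label{lower}
\end{equation}
Its quantitative form \cite{fmp} states that, if
$\mathrm{Per}\,D\le2\sqrt{\pi|D|}\,(1+\varepsilon')$, then some disc $B'$ of the same
area has $|D\triangle B'|\le K|D|\sqrt{\varepsilon'}$. Under the hypothesis of (c),
Eq.~(\ref{lemma}) allows $\varepsilon'=\varepsilon+KR^{-1/2}$ at every $z$. This
proves (c).

For the upper bound in Eq.~(\ref{ER}), take a path from $U_L$ to $0$ whose length
in the metric (\ref{sigma}) is at most $\sigma+R^{-1/2}$. Keep a portion that joins
the circles of radius $R^{-1/4}$ around the two ends and stays outside both.
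Traverse it with $|U'|=\sqrt W$. Since $W\ge R^{-1/2}/K$ there, this takes a width
of at most $K\sqrt R$. Join its ends linearly to $U_L$ and $0$ over unit
distances. The resulting edge has energy at most $\sigma+KR^{-1/2}$ per unit
length. Wrapped around a uniform disc, whose radius $R'\le R$ is chosen to give
the required $N$, it has $\mathcal E\le2\pi\sigma R+K\sqrt R$.

To obtain a minimizer, let $N[u_j]\to N$ and $\mathcal E[u_j]\to\mathcal E_R$. The
sequence is bounded in $H^1$. It cannot tend to zero in $L^4$, because
$|U|>|U_L|/2$ on $G$. By Lions' lemma \cite{lions}, a translated subsequence then
has a weak limit $u\neq0$. Since $|W(u+w)-W(u)|\le K(|u|+|w|)|w|$, the Brezis-Lieb
lemma \cite{brezis} gives
$\mathcal E[u_j]=\mathcal E[u]+\mathcal E[u_j-u]+o(1)$, and likewise for $N$.

A dilation of the plane leaves $T$ unchanged and scales $V$ and $N$ equally.
Hence any field $w$ with $N[w]=\theta N$ and $\theta\le1$ satisfies
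\begin{equation}
\mathcal E[w]\ge\theta\mathcal E_R+(1-\theta)T[w].
\end{equation}
Applying this to $u$ and to $u_j-u$ and adding, we find $(1-N[u]/N)\,T[u]\le0$.
So $N[u]=N$, $u$ is a minimizer, and $u_j\to u$ in $H^1$. Stability follows by the
argument of Cazenave and Lions \cite{cl}. If solutions starting arbitrarily close
to the set of minimizers reached a fixed distance from it, they would supply a
minimizing sequence that contradicts this compactness.

If $u$ is a minimizer, so is $U$. Choose at each point a normalized ground state
$\psi$ of $H(U)$ with nonnegative entries. Freezing $\psi$ can only raise the
energy of other real fields, so $U$ also minimizes the frozen functional. With a
Lagrange multiplier $\nu$, its components obey
\begin{align}
[-\nabla^2+(1-\nu)\beta_p]\,p&=\psi_1\psi_3+\psi_2\psi_4,\nonumber\\
[-\nabla^2+(1-\nu)\beta_c]\,c&=\psi_2\psi_3 .
\end{align}
The sources are bounded and nonnegative, and by Eq.~(\ref{lemma}) neither
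component is identically zero. The strong maximum principle gives $p,c>0$. The
soliton therefore avoids the level crossing and is analytic. The phases of $u$ are
constant, since otherwise $U$ would have lower energy.

Radial symmetry follows from the reflection method of Ref.~\cite{lopes}.
Reflecting either half of $U$ across a line that bisects $N$ gives a minimizer,
which equals $U$ by analyticity. Two perpendicular lines of this kind make $U$
symmetric about their intersection. Every line through that point then bisects
$N$, so $U$ is radial. This proves (a).

The planar Pohozaev identity for the soliton reads $\nu N=V$.
Equations~(\ref{ER}) and (\ref{lower}) give
$(\sqrt T-\sqrt V)^2\le\mathcal E_R-J\le K\sqrt R$. Hence
$V=\pi\sigma R+O(R^{3/4})$, which proves (b). The uniform state near $U_L$ with the
propagation constants of the droplet has pressure
$\max_U[\nu(\beta_pP+\beta_cC)-W]=\nu s_L+O(\nu^2)$. Equation~(\ref{YL}) is thus the
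Young-Laplace law $\Pi\simeq\sigma/R$, obtained for the scalar cubic-quintic model
in Ref.~\cite{novoa}.

%-------------------- VORTICES AND COALESCENCE -----------------------------
Statement (c) also covers vortex beams. Multiplying the trial droplet built above
by $e^{i\ell\varphi}\min(r,1)$, in polar coordinates, changes $N$ by $O(1)$ and
adds at most $K(1+\ell^2\ln R)$ to the energy. If $\ell^2\ln R\ll R$, this beam
stays close to a disc at all distances and cannot break into macroscopic
fragments, although the bound does not locate the vortex. For coalescence,
Eq.~(\ref{ER}) shows that merging two droplets of radius $R$ releases the energy
$(2-\sqrt2)\,2\pi\sigma R+O(\sqrt R)$, as in an ordinary planar liquid.

%-------------------- EXAMPLE ----------------------------------------------
Finally, we evaluate the formulas in one case. For $a=1$, $d=3/2$ and $b=41/900$,
the pair $t=1/2$, $s=1/6$ satisfies Eqs.~(\ref{zero}) and (\ref{guide}). It gives
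\begin{equation}
P_L=\tfrac1{12},\quad C_L=\tfrac{73}{675},\quad
\beta_p=\tfrac{618}{601},\quad\beta_c=\tfrac{450}{601},
\end{equation}
with $\sigma<0.095$ and $n_e\simeq0.14$. Take $\eta=10^{14}$~cm$^{-3}$,
$\mu=3\times10^{-29}$~C\,m and a wavelength of 800~nm, as in Ref.~\cite{mpp}, and
set $\omega_*=2\pi\times3$~GHz. Then $l_*\simeq1.8~\mu$m and the total intensity is
0.45~kW/cm$^2$. A disc of radius $50~\mu$m carries 35~mW.

The lowest dressed state is not dark. Decay lies outside our theorems, and we
only estimate its effect. For a linewidth $\Gamma$, each atom scatters photons at
the rate $\Gamma n_e$, which is below $\Gamma s_L/a$ by Eq.~(\ref{pop}). With
$\Gamma=2\pi\times6$~MHz the example has an absorption length of about 3.5~cm and a
scattering time of about 200~ns. The light should thus come in adiabatic pulses
shorter than this time, rather than as a continuous wave. Multiplying all
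detunings by a common factor leaves the scaled problem unchanged and divides the
loss per scaled length by that factor, while the power grows as its cube.

%---------------------   CONCLUSIONS  -------------------------------------
In conclusion, the full vector model of the lossless four-level medium has a
liquid phase, but only in its lowest dressed state and only with both beams
trapped together. For $0<a\le d$ we have found all such liquids and the sharp
threshold (\ref{bc}), and proved that they form stable droplets of unlimited size.
The two-photon detuning tunes their surface tension according to
Eq.~(\ref{sigasym}). The range $a>d$, the uniqueness of the minimizing profile, and
propagation with spontaneous emission remain open.

\end{document}
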